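\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\pb}{{}^p b}
\newcommand{\pmk}{{}^p m}
\newcommand{\Jtop}{\overline{J_1}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{The subregular and submaximal $p$-cells from rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 20F55.}
\keywords{Hecke algebras, $p$-canonical basis, $p$-cells, Perron--Frobenius theorem.}

\begin{document}

\begin{abstract}
Miemietz, Roth and Tubbenhauer found how the subregular and submaximal Kazhdan--Lusztig cells of a classical Weyl group break up into $p$-cells. We give a short proof which treats both cells together and requires no calculation of the $p$-canonical basis beyond rank two. It also covers the exceptional types, without a computer.
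\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hecke algebra of a Weyl group $W$ has a distinguished basis in each characteristic. In characteristic zero this is the Kazhdan--Lusztig (KL) basis $b_x$ of \cite{KL}. In characteristic $p$ it is the $p$-canonical, or $p$KL, basis $\pb_x$, which comes from parity sheaves or from the diagrammatic Hecke category; see \cite{JMW,EW,JW}. Each basis divides $W$ into cells. The $p$KL basis is hard to compute, so one would like to find its cells, the $p$-cells, without computing it.

\subsection{$p$-cells: What is known?}

Jensen \cite{J1} developed the general theory, including the compatibility with parabolic subgroups, and showed that $p$-cells are KL cells in type $A$. Following Kildetoft and Mazorchuk \cite{KM}, he also proved that the right $p$-cells within a two-sided $p$-cell are incomparable \cite{J2}. For induction of $p$-cells see \cite{JP}, and for examples in small rank see \cite{EJ}.

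The closest work to ours is that of Miemietz, Roth and Tubbenhauer \cite{MRT}. They consider the subregular cell $J_1$, whose elements are those $x\neq e$ with only one reduced word, and the submaximal cell $\Jtop=w_0J_1$. In classical type they first compute the $p$KL basis on these sets, by means of intersection forms, star operations and several nested inductions, and then deduce the $p$-cells. In exceptional type they use a computer.

\subsection{Contribution of this article}

We give a direct proof of their classification \cite[Theorems 3.11 and 4.10]{MRT}. No result of \cite{MRT} is assumed.

\textbf{Main result.}
Let $W$ be irreducible and not of type $G_2$. Then $J_1$ and $\Jtop$ are two-sided $p$-cells, unless $p=2$ and the Dynkin diagram has a double edge. In that case there are explicit subsets $P\subset J_1$ and $Q\subset\Jtop$ such that $P$, $J_1\setminus P$ and $\Jtop\setminus Q$ are two-sided $p$-cells, and so is $Q$ in type $B_n$.

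This is Theorem \ref{thm:main}, which also gives the one-sided cells and the cell shapes. Theorem \ref{thm:longest} locates the longest elements of parabolic subgroups. The submaximal cells of $E_6,E_7,E_8$, which are not treated in \cite{MRT}, need no extra work. Afterwards we recover the formulas of \cite{MRT} for the $p$KL basis, although the main result does not depend on them.

\begin{remark}
Three assertions in \cite[Theorems 4.10 and 5.2]{MRT} need amending, and we prove them in amended form.
\begin{enumerate}
\item In type $D_n$, $n\geq4$, the cell $\Jtop$ contains no longest element of a parabolic subgroup (Theorem \ref{thm:longest}).
\item In type $B_n$, the absence of such an element from $\Jtop\setminus Q$ requires $n\geq3$.
\item In type $F_4$, the cell $\Jtop$ meets exactly two two-sided $2$-cells, in sets of the shapes given in \cite{MRT}, but it is not their union (Theorem \ref{thm:Q}).
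\end{enumerate}
\end{remark}

\subsection{The proof in a nutshell}

Elements of $J_1$ are walks in the Dynkin diagram. The proof consists of three lemmas about these walks and their translates by $w_0$.

\emph{Connecting.} A walk and its extension by one step lie in one coset of a rank two parabolic subgroup. By the known rank two case they are equivalent, with a single kind of exception. So each proposed cell lies in a $p$-cell. This step is close to the propagation arguments of \cite{MRT}.

\emph{Bounding.} These $p$-cells do not extend beyond $J_1$ and $\Jtop$. The main point concerns the $p$-cell $\Gamma$ just below $w_0$. Incomparability of one-sided cells forces every element of $\Gamma$ to have exactly one right ascent. Hence there is only one way to climb from it to $w_0$, and this property defines $\Jtop$.

\emph{Separating.} If two proposed cells coincided, associativity would force a certain basis element to occur in one specific product. The rank two identity $b_sb_{ts}={}^2b_{sts}$ shows that it does not. The same argument serves for $J_1$ and for $\Jtop$.

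\subsection{Structure of this article}

Section \ref{sec:back} lists the facts we quote and proves two general lemmas. Section \ref{sec:cells} proves the main result. The remaining sections are supplements: Section \ref{sec:basis} derives the basis formulas, and Section \ref{sec:exc} completes the picture in types $G_2$ and $F_4$.

\section{Background}\label{sec:back}

\subsection{The $p$-canonical basis and $p$-cells}

Let $(W,S)$ be the Weyl group of an irreducible root system of rank $n$. We assume $n\geq2$, since in rank one all cells are singletons. We identify $S$ with the vertex set of the Dynkin diagram. We write $e$ for the identity, $\leq$ for the Bruhat order, and $L(x)$, $R(x)$ for the descent sets. For $K\subseteq S$, the parabolic subgroup $W_K$ has longest element $w_K$, and $w_0=w_S$. \emph{Type $G_2$ is excluded until Section \ref{sec:exc}.}

\begin{conv}[The double edge]
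In types $B_n$, $C_n$, $F_4$, the letters $s,t$ denote the ends of the double edge, with $\alpha_t(\alpha_s^\vee)=-2$. Removing this edge splits $S$ into two parts $S_s\ni s$ and $S_t\ni t$. Recall that $w_0$ is central in these types. By the \emph{special case} we mean that there is a double edge and $p=2$.

In types $A_n,B_n,C_n$ we number the vertices $s_1,\dots,s_n$ along the diagram as in \cite{MRT}. Thus $(s,t)=(s_1,s_2)$ in type $B_n$ and $(s,t)=(s_2,s_1)$ in type $C_n$.
\end{conv}

Let $\rH$ be the Hecke algebra over $\bbZ[v,v^{-1}]$, with standard basis $\delta_x$, KL basis $b_x$ and $p$KL basis $\pb_x=\sum_y\pmk_{y,x}b_y$. The last basis depends only on $p$ and the Cartan matrix, and the $\pb_x$ with $x\in W_K$ form the $p$KL basis of the Hecke algebra $\rH_K$ of $W_K$. The main result uses only the following facts about it. The first three include the case $p=0$, where $\pb_x=b_x$.

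\begin{enumerate}[label=\textup{(F\arabic*)}]
\item We have $\pmk_{x,x}=1$ and $\pmk_{y,x}\in\bbZ_{\geq0}[v,v^{-1}]$. If $\pmk_{y,x}\neq0$, then $y\leq x$, $L(x)\subseteq L(y)$ and $R(x)\subseteq R(y)$. See \cite[Proposition 4.2]{JW}.
\item The structure constants of the $p$KL basis lie in $\bbZ_{\geq0}[v,v^{-1}]$. The anti-involution $\delta_x\mapsto\delta_{x^{-1}}$ sends $\pb_x$ to $\pb_{x^{-1}}$. See \cite[Proposition 4.2]{JW}.
\item If $d$ is minimal in $dW_K$ and $x,y\in W_K$, then the coefficient of $\delta_{dy}$ in $\pb_{dx}$ equals that of $\delta_y$ in $\pb_x$. See \cite[Corollary 3.10]{J1}.
\item In types $A_2$ and $B_2$ we have $\pb_x=b_x$, except that ${}^2b_{sts}=b_{sts}+b_s$ in type $B_2$. See \cite[Section 5]{JW}.
\end{enumerate}

We say that $\pb_y$ \emph{occurs} in $h\in\rH$ if it has nonzero coefficient in the $p$KL expansion of $h$. We write $x\leq_Ry$, $x\leq_Ly$ or $x\leq_Jy$ if $\pb_y$ occurs in some product $\pb_x\,\pb_w$, $\pb_w\,\pb_x$ or $\pb_w\,\pb_x\,\pb_{w'}$, respectively. By (F2) nothing cancels in such products. So these relations are preorders, and the first two generate the third. The classes of the associated equivalence relations $\sim_R,\sim_L,\sim_J$ are the right, left and two-sided \emph{$p$-cells}. For the KL basis we write $\leq_J^0$. By (F2), every statement has a left-right mirror image, which we use without comment.

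\subsection{Useful tools to compare $p$-cells}

The first lemma collects formal consequences of (F1)--(F3). Parts (a), (b) and (d) are known from \cite{J1}, and (c) is a case of \cite[Lemma 4.7]{MRT}.

\begin{lemma}\label{lem:formal}
Let $r\in S$ and $K\subseteq S$.
\begin{enumerate}
\item If $xr>x$, then $\pb_{xr}$ occurs in $\pb_xb_r$, and $x\leq_Rxr$.
\item If $x\leq_Ry$, then $L(x)\subseteq L(y)$. In particular, $\{e\}$ and $\{w_0\}$ are two-sided $p$-cells.
\item If $w_K\leq_Jx$ and $\pmk_{y,x}\neq0$, for instance if $y=x$, then $w_K\leq_J^0y$.
\item Let $d$ be minimal in $dW_K$, let $x,y\in W_K$ and $h\in\rH_K$. Then the coefficient of $\pb_{dy}$ in $\pb_{dx}h$ equals that of $\pb_y$ in $\pb_xh$. Moreover, $\pmk_{dy,dx}=\pmk_{y,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1) we have $\pb_{w_K}=b_{w_K}$, and in particular $\pb_r=b_r$.

(a) The leading term of $\pb_xb_r$ is $\delta_{xr}$.

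(b) By (F1), the $\pb_x$ with $r\in L(x)$ have the same span as the $b_x$ with $r\in L(x)$. This span is the right ideal $b_r\rH$.

(c) The element $\pb_x$ occurs in some $\pb_w\,b_{w_K}\,\pb_{w'}$. By positivity, $b_y$ appears in the KL expansion of this element of $\rH b_{w_K}\rH$.

(d) Let $Z$ be the set of those $w$ for which the minimal element of $wW_K$ is $<d$. It is a lower set for the Bruhat order \cite[Proposition 2.5.1]{BB}. So the elements indexed by $Z$ in any of our three bases span the same right $\rH_K$-module $N$. By (F3), $\pb_{dx}\equiv\delta_d\,\pb_x$ and $b_{dx}\equiv\delta_db_x$ modulo $N$ for all $x\in W_K$. Both claims follow.
\end{proof}

The second lemma is Jensen's Property A \cite{J2}. The idea of using the Perron--Frobenius theorem for it comes from \cite{KM}. We include a short version of the proof.

\begin{lemma}[Incomparability]\label{lem:PF}
If $x\leq_Ry$ and $x\sim_Jy$, then $x\sim_Ry$.
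\end{lemma}

\begin{proof}
Put $v=1$ and extend scalars to $\mathbb R$. The two-sided $p$-cell $C$ of $x$ indexes a basis of a subquotient bimodule of $\mathbb RW$. Let $\lambda$ and $\rho$ be the matrices of left and right multiplication by $\sum_{w\in W}\pb_w$ on it. They commute, their entries are nonnegative, and $\rho_{zu}>0$ if and only if $u\leq_Rz$. All entries of $\lambda\rho$ are positive, as $C$ is a two-sided $p$-cell.

By the Perron--Frobenius theorem, the leading eigenspaces of $\lambda\rho$ and of its transpose are lines, spanned by vectors $f$ and $g$ with positive entries. Since $\rho$ commutes with $\lambda\rho$, we get $\rho f=\theta f$ and $g^{T}\rho=\theta g^{T}$. The two eigenvalues agree, as one sees from $g^T\rho f$. For $U=\{z\in C\mid y\leq_Rz\}$ we obtain
\[
\sum_{z\in U,\,u\in C}g_z\rho_{zu}f_u=\theta\sum_{z\in U}g_zf_z
=\sum_{z\in C,\,u\in U}g_z\rho_{zu}f_u=\sum_{z\in U,\,u\in U}g_z\rho_{zu}f_u .
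\]
Hence $\rho_{zu}=0$ whenever $z\in U$ and $u\notin U$. As $y\in U$ and $\rho_{yx}>0$, we have $x\in U$.
\end{proof}

\section{The subregular and submaximal cells}\label{sec:cells}

\subsection{The candidates}

The set $J_1$ is a two-sided KL cell \cite[Proposition 3.8]{Lu}. It contains $S$, so only $\{e\}$ lies below it. Multiplication by $w_0$ reverses $\leq_J^0$ \cite[Section 3]{KL}. So $\Jtop$ is a two-sided KL cell, and only $\{w_0\}$ lies above it.

\begin{conv}[Walks]
For $a,b,k\in S$, let $[a,b]$ be the product of the vertices on the shortest path from $a$ to $b$. Let $[a,k,b]$ be the product obtained by going from $a$ to $k$ and then from $k$ to $b$, with $k$ written once.

By Tits' solution of the word problem, a word is the only reduced word of an element exactly when it has no two equal consecutive letters and admits no braid move. It then traces a walk in the Dynkin diagram which never turns back along a simple edge, and contains neither $stst$ nor $tsts$. So $J_1$ consists of the $[a,b]$ with $a,b\in S$ and, if there is a double edge, the elements
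\[
[a,t,b]\quad(a,b\in S_s),\qquad [a,s,b]\quad(a,b\in S_t).
\]
From now on, a \emph{walk} is an element of $J_1$. For a walk $z$, the left descent set of $z$, and equally that of $w_0z$, determines and is determined by the first letter of $z$. The same holds on the right for the last letter.
\end{conv}

\begin{conv}[Pieces and shapes]\label{conv:pieces}
In the special case, put
\[
P=\{[a,b]\mid a,b\in S_s\},\qquad Q=\{w_0[a,s,b]\mid a,b\in S_t\},
\]
and call $P$, $J_1\setminus P$, $Q$, $\Jtop\setminus Q$ the \emph{pieces}. In all other cases the pieces are $J_1$ and $\Jtop$. Every piece is stable under inversion.

The \emph{shape} of a piece is the matrix counting its elements according to the first and last letter of the underlying walk. Write $m_{i,j}$ for an $i\times j$ block filled with $m$. In simply laced type both shapes are $1_{n,n}$. Otherwise let $i=|S_s|$ and $j=|S_t|$, and list $S_s$ before $S_t$. For $p\neq2$ both shapes are
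\[
\begin{array}{c|c}2_{i,i}&1_{i,j}\\\hline 1_{j,i}&2_{j,j}\end{array}\,,
\]
and for $p=2$ the shapes are
\[
P:\ 1_{i,i},\qquad
J_1\setminus P:\ \begin{array}{c|c}1_{i,i}&1_{i,j}\\\hline 1_{j,i}&2_{j,j}\end{array}\,,\qquad
Q:\ 1_{j,j},\qquad
\Jtop\setminus Q:\ \begin{array}{c|c}2_{i,i}&1_{i,j}\\\hline 1_{j,i}&1_{j,j}\end{array}\,.
\]
In type $F_4$ we have $(i,j)=(2,2)$, and in the classical types:
\[
\begin{array}{c|c|c|c}
&(i,j)&P&Q\\\hline
B_n&(1,n-1)&\{s_1\}&\{w_0[a,s_1,b]\mid a,b\neq s_1\}\\
C_n&(n-1,1)&\{[a,b]\mid a,b\neq s_1\}&\{w_0s_1s_2s_1\}
\end{array}
\]
\end{conv}

\subsection{Connecting, bounding and separating}

\begin{lemma}[Connecting]\label{lem:connect}
Two elements of a piece with the same left descent set lie in the same right $p$-cell. Each piece is contained in a two-sided $p$-cell.
\end{lemma}

\begin{proof}
Fix $\epsilon\in\{e,w_0\}$ and $a\in S$. The walks starting at $a$ form a tree, whose edges $z\to zr$ append a letter. Take such an edge, let $r'$ be the last letter of $z$, and put $K=\{r,r'\}$. Both $\epsilon z$ and $\epsilon zr$ have exactly one right descent in $K$. Hence
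\[
\{\epsilon z,\epsilon zr\}=\{du,dur\},\qquad d\text{ minimal in }dW_K,\quad e<u<ur<w_K.
\]
In $W_K$ we have $u\leq_Rur$ and $b_{ur}b_{r'}=b_{urr'}+b_u$. If all terms of this identity are $p$KL basis elements, then $u\sim_Rur$ in $W_K$. By (F4), this leaves only the special case with $K=\{s,t\}$ and $u\in\{s,st\}$. For $u=st$ the same conclusion follows from $\pb_{sts}b_t=\pb_{stst}+2\,\pb_{st}$. So Lemma \ref{lem:formal}(d) gives $\epsilon z\sim_R\epsilon zr$, except possibly in the special case with $K=\{s,t\}$ and $u=s$.

For $\epsilon=e$, the element $u$ is the longest suffix of $z$ lying in $W_K$. For $\epsilon=w_0$, it is $w_K$ times the longest such suffix of $zr$. So the tree has at most one exceptional edge, namely
\[
[a,s]\to[a,t]\quad(\epsilon=e,\ a\in S_s),\qquad
[a,s]\to[a,s,t]\quad(\epsilon=w_0,\ a\in S_t).
\]
In the first case, removing it separates the walks in $P$ from the others. In the second, removing it separates the walks in $w_0Q$ from the others. For all other $(\epsilon,a)$ the tree stays connected. This proves the first claim, and its mirror image follows by inversion.

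No shape has a zero entry. So for $x,y$ in a piece, the piece contains an element $w$ with $L(w)=L(x)$ and $R(w)=R(y)$. Then $x\sim_Rw\sim_Ly$.
\end{proof}

The elements $w_0r$ with $r\in S$, that is, the elements of length $l(w_0)-1$, all lie in one piece. Let $\Gamma$ be the two-sided $p$-cell containing that piece. To bound it we use the following criterion for a subset $Y\subseteq W$.
\begin{equation}\label{eq:chain}
\parbox{0.85\textwidth}{\emph{Suppose that for each $y\in Y\setminus\{w_0\}$ there is only one $r\in S$ with $yr>y$, and that $yr\in Y$. Then $Y\subseteq\Jtop\cup\{w_0\}$.}}
\end{equation}
Indeed, every reduced word of $w_0y$ ends in $r$, and $w_0yr$ has only one reduced word by induction on its length.

\begin{lemma}[Bounding]\label{lem:bound}
\leavevmode
\begin{enumerate}
\item A two-sided $p$-cell which meets $J_1$ is contained in $J_1$.
\item The set $\Gamma\cup\{w_0\}$ is upward closed for $\leq_J$, and $\Gamma\subseteq\Jtop$.
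\item In type $B_n$ with $p=2$, the two-sided $p$-cell containing $Q$ lies in $\Jtop$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\sim_Jx\in J_1$, so $y\neq e$. If $y\notin J_1$, then a reduced word of $y$ admits a braid move, so it has a factor $w_K$ with $|K|=2$. Lemma \ref{lem:formal}(a) gives $w_K\leq_Jy\leq_Jx$, and Lemma \ref{lem:formal}(c) gives $w_K\leq_J^0x$. This is impossible, since $w_K\notin J_1\cup\{e\}$.

(b) Let $y\neq w_0$. By Lemma \ref{lem:formal}(a), applied repeatedly on the left, $y\leq_Ly'$ for some $y'$ of length $l(w_0)-1$. Since $y'\in\Gamma$, the first claim follows. If $y\in\Gamma$, then $y\sim_Ly'$ by Lemma \ref{lem:PF}, so $R(y)=R(y')$ has $n-1$ elements. Thus \eqref{eq:chain} applies to $Y=\Gamma\cup\{w_0\}$.

(c) Let $K=S\setminus\{s_n\}$. As signed permutations, $w_0$ negates all coordinates, $w_K$ all but the last, and $[s_n,s_1,s_n]$ only the last. So $w_K=w_0[s_n,s_1,s_n]\in Q$. By Lemma \ref{lem:formal}(c), the $p$-cell of $w_K$ lies in $\Jtop\cup\{w_0\}$, and by Lemma \ref{lem:formal}(b) it does not contain $w_0$.
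\end{proof}

\begin{lemma}[Separating]\label{lem:separate}
In the special case, the two pieces of $J_1$ lie in different two-sided $p$-cells, and so do the two pieces of $\Jtop$.
\end{lemma}

\begin{proof}
Let $K=\{s,t\}$, and let $(X,d)$ be $(J_1,e)$ or $(\Jtop,w_0w_K)$. Then $d$ commutes with $W_K$ and is minimal in $dW_K=W_Kd$. For $X=\Jtop$ we have
\[
ds=w_0tst,\qquad dt=w_0sts,\qquad dst=w_0ts,\qquad dts=w_0st.
\]
So in both cases $ds$ lies in one piece of $X$, namely $P$ or $Q$, while $dt$ and $dst$ lie in the other.

Suppose that both pieces lie in one two-sided $p$-cell. By Lemma \ref{lem:bound}(a),(b), this cell is $X$. Since $ds\leq_Rdst$, Lemma \ref{lem:PF} shows that $\pb_{ds}$ occurs in $\pb_{dst}\,\pb_w$ for some $w$. As $\pb_{dst}$ occurs in $b_s\,\pb_{dt}$, it follows that $\pb_{ds}$ occurs in $b_s(\pb_{dt}\,\pb_w)$. Hence
\[
\pb_{ds}\text{ occurs in }b_s\,\pb_u\text{ for some $u$ with }dt\leq_Ru\leq_Lds .
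\]
These inequalities give $u\in X$, $L(u)\supseteq L(dt)$ and $R(u)\subseteq R(ds)$. Both inclusions are equalities, because all descent sets in $X$ have the same size. There is only one walk from $t$ to $s$, and only one from $s$ to $t$, so $u=dts$. By Lemma \ref{lem:formal}(d), $\pb_s$ now occurs in
\[
b_s\,\pb_{ts}=b_{sts}+b_s=\pb_{sts},
\]
which is absurd.
\end{proof}

\subsection{The $p$-cells}

\begin{theorem}[The subregular and submaximal $p$-cells]\label{thm:main}
Let $W$ be of any type other than $G_2$.
\begin{enumerate}
\item If $W$ is simply laced or $p\neq2$, then $J_1$ and $\Jtop$ are two-sided $p$-cells.
\item In types $B_n$, $C_n$, $F_4$ with $p=2$, the sets $P$, $J_1\setminus P$ and $\Jtop\setminus Q$ are two-sided $p$-cells. The set $Q$ lies in a single two-sided $p$-cell, and equals it in type $B_n$.
\item Two elements of a piece lie in the same right (left) $p$-cell if and only if they have the same left (right) descent set. So, for the pieces which are $p$-cells, the shapes in Convention \ref{conv:pieces} list the sizes of the intersections of right and left $p$-cells.
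\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:connect}, each piece lies in a two-sided $p$-cell. By Lemma \ref{lem:bound}, this cell is contained in $J_1$ or $\Jtop$, respectively, except possibly for the piece $Q$ outside type $B_n$. In the special case it does not meet the complementary piece, by Lemma \ref{lem:separate}. This proves (a) and (b). Part (c) follows from Lemmas \ref{lem:connect} and \ref{lem:formal}(b).
\end{proof}

Which of these cells contain some $w_K$ is now a question about $W$ alone. For $n=2$ the pieces of $\Jtop$ are those of $J_1$, so for $\Jtop$ we only need to consider $n\geq3$.

\begin{theorem}[Longest elements]\label{thm:longest}
Every piece of $J_1$ contains some $w_K$. For $n\geq3$, the cell $\Jtop$ contains some $w_K$ exactly in types $A_n$, $B_n$, $C_n$. In types $B_n$ and $C_n$ this element is unique. For $p=2$ it lies in $Q$ in type $B_n$, and in $\Jtop\setminus Q$ in type $C_n$.
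\end{theorem}

\begin{proof}
Every piece of $J_1$ contains a simple reflection. For $K=S\setminus\{s_n\}$, the element $w_0w_K$ is $[s_1,s_n]$ in type $A_n$ and $[s_n,s_1,s_n]$ in types $B_n,C_n$. So $w_K$ lies where claimed.

Conversely, let $w_K\in\Jtop$. Then $K=R(w_K)=S\setminus\{r\}$ for some $r$. Every walk $z$ ending in $r$ is a suffix of $w_0w_K$, because $l(w_0w_Kz^{-1})=l(w_0)-l(w_K)-l(z)$. As $w_0w_K$ has only one reduced word, at most one walk of each length ends in $r$. Therefore $r$ is an end vertex and the diagram does not branch. Moreover, seen from $r$, the diagram cannot continue beyond a double edge, since a walk could then either go on or turn back. This leaves type $A_n$, and $r=s_n$ in types $B_n,C_n$.
\end{proof}

\section{The $p$-Kazhdan--Lusztig elements}\label{sec:basis}

The main result is now proved. In this section we recover the formulas of \cite[Theorems 3.7 and 4.4]{MRT}, and extend them to types $E$ and $F$.

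\subsection{The subregular cell}

The next lemma takes the place of the intersection form calculation in \cite{MRT}. It is the only point at which we work inside the Hecke category.

\begin{lemma}\label{lem:functor}
In the special case, no $y\in W_{S_s}$ satisfies $t\leq_Jy$.
\end{lemma}

\begin{proof}
Choose a Cartan realisation $\mathfrak h$ over $\mathbb F_2$ in which the simple roots are linearly independent, and so are the simple coroots. For $r\in S_t$ and $r'\in S_s$, the Cartan integer $\alpha_r(\alpha_{r'}^\vee)$ is $0$ or $-2$, so it vanishes in $\mathbb F_2$. Hence $\mathfrak h'=\bigcap_{r\in S_t}\ker\alpha_r$ is a realisation of $W_{S_s}$, and it satisfies Demazure surjectivity.

Restrict polynomials to $\mathfrak h'$, and send every object or diagram involving a colour $r\in S_t$ to zero. Among the defining relations \cite[Section 5]{EW} which involve $r$, only the barbell relation has a term without an $r$-coloured strand. That term is $\alpha_r$, which restricts to zero. So we obtain a monoidal functor from the Hecke category of $W$ to that of $W_{S_s}$.

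This functor kills $B_t$, and hence the indecomposable object $B_y$ for each $y\geq_Jt$. Suppose it killed $B_y$ for some $y\in W_{S_s}$. In the target, the Bott--Samelson object of a reduced word for $y$ would then be a sum of shifted summands of shorter Bott--Samelson objects. This contradicts the classification of indecomposable objects \cite[Theorem 6.25]{EW}.
\end{proof}

We also recall from \cite[Section 2.3]{KL} that, for $rx>x$,
\begin{equation}\label{eq:KL}
b_rb_x=b_{rx}+\sum_{z<x,\ r\in L(z)}\mu(z,x)\,b_z .
\end{equation}
Here, if $\mu(z,x)\neq0$ and $r'\in L(x)$, then $r'\in L(z)$ or $z=r'x$.

\begin{lemma}\label{lem:factor}
The element $b_{[a,b]}$ is the product of the $b_r$ along the word $[a,b]$. Suppose that the diagram is a line, and that the word $[a,k,b]$ turns back at $k$ through the letters $k'kk'$. Then $b_{[a,k,b]}$ is the product of the $b_r$ along this word, with $b_{k'}b_kb_{k'}$ replaced by $b_{k'kk'}$.
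\end{lemma}

\begin{proof}
The sum in \eqref{eq:KL} is empty if $r$ is not a letter of $x$. This proves the first claim and, in mirror form, the second claim for $a=k'$. We add the remaining letters on the left one at a time. Let $x=[r',k,b]$, and let $r$ be the neighbour of $r'$ further from $k$. In the word of $x$, no $r'$ comes after an $r$. So $rr'\not\leq x$, and in particular $rx>x$.

Suppose that $z$ contributes to \eqref{eq:KL}. Then $r$ is a letter of $x$, so $r'$ appears twice in $x$. Whether $r'\in L(z)$ or $z=r'x$, it follows that $r'$ is a letter of $z$. Since $r\in L(z)$, we get $rr'\leq z<x$, a contradiction. Thus $b_rb_x=b_{rx}$.
\end{proof}

\begin{theorem}[$p$-canonical basis on $J_1$]
Let $x\in J_1$. Then $\pb_x=b_x$, except that in the special case
\[
\pb_{[a,t,b]}=\sum_kb_{[a,k,b]}\qquad(a,b\in S_s),
\]
where $k$ runs over the vertices common to the paths from $t$ to $a$ and from $t$ to $b$.
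\end{theorem}

\begin{proof}
Apart from the listed exceptions, Lemma \ref{lem:factor} and (F4) express $b_x$ as a product of $p$KL basis elements. It is therefore a nonnegative combination of them, and (F1) forces $b_x=\pb_x$.

In the special case, let $x=[a,t,b]$ with $a,b\in S_s$, and let $h$ be the product of the $b_r$ along this word. Apply $b_{k'}b_kb_{k'}=b_{k'kk'}+b_{k'}$ repeatedly at the turning point. By Lemma \ref{lem:factor}, this gives $h=\sum_kb_{[a,k,b]}$. If $\pb_y$ occurs in $h$, then $t\leq_Jy$, and $y=[a,k,b]$ for some $k$ by positivity. Lemma \ref{lem:functor} forces $k=t$. Hence $h=\pb_x$.
\end{proof}

\subsection{The submaximal cell}

Here we quote one more fact. Let $r,r'$ be joined by a simple edge. If $x$ has exactly one right descent in $\{r,r'\}$, let $x^*$ be the unique element of $\{xr,xr'\}$ with the same property. Then $\pmk_{y^*,x^*}=\pmk_{y,x}$ whenever both stars are defined \cite[Corollary 4.7]{J1}.

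\begin{theorem}[$p$-canonical basis on $\Jtop$]
Let $x\in\Jtop$. In the special case, assume that $x\notin Q$ or that $W$ is of type $B_n$. Then $\pb_x=b_x$, except that in the special case
\[
\pb_{w_0[a,b]}=b_{w_0[a,b]}+b_{w_0[a,s,b]}\qquad(a,b\in S_t).
\]
\end{theorem}

In classical type, the assumption omits only $w_0s_1s_2s_1$ in type $C_n$ with $p=2$. The same element is omitted in \cite{MRT}.

\begin{proof}
Let $y<x$ with $\pmk_{y,x}\neq0$. We first show that $y\in\Jtop$. For $x\in Q$ in type $B_n$, this follows from Lemma \ref{lem:formal}(c), as $Q$ contains some $w_K$. Otherwise $x\in\Gamma$. Let $Y$ be the set of all $z$ with $\pmk_{z,x'}\neq0$ for some $x'\in\Gamma\cup\{w_0\}$. For such $z$ and $x'$ we have $|R(z)|\geq n-1$ by (F1). If $zr>z$, then $b_{zr}$ appears in the KL expansion of $\pb_{x'}b_r$, so $zr\in Y$ by Lemma \ref{lem:bound}(b). Now \eqref{eq:chain} gives $y\in\Jtop$.

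By (F1), $w_0x<w_0y$ are two walks with the same endpoints. So there is a double edge, $x=w_0[a,b]$, and $y=w_0[a,k,b]$, where $k\in\{s,t\}$ and $a,b$ lie on the other side of the double edge. It remains to find $\pmk_{y,x}$ for such pairs. A star operation moves one endpoint of both walks along a simple edge, so we may assume $a=b\in\{s,t\}$. Lemma \ref{lem:formal}(d) with $d=w_0w_{\{s,t\}}$ gives
\[
\pmk_{w_0tst,\,w_0t}=\pmk_{s,sts},\qquad \pmk_{w_0sts,\,w_0s}=\pmk_{t,tst},
\]
and (F4) finishes the proof.
\end{proof}

\section{The exceptional types}\label{sec:exc}

Types $E_6$, $E_7$, $E_8$ and $F_4$ are included in Theorems \ref{thm:main} and \ref{thm:longest}. Two matters remain: type $G_2$, and whether $Q$ is a whole $p$-cell outside type $B_n$.

In type $G_2$ we have $J_1=\Jtop=W\setminus\{e,w_0\}$. The $p$-cells are known (see \cite{EJ}), and we read them off from the published basis for completeness. Let $s$ correspond to the short simple root and $t$ to the long one.

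\begin{theorem}[Type $G_2$]
For $p>3$, the set $J_1$ is a two-sided $p$-cell. For $p=2$ and $p=3$ it is a union of two two-sided $p$-cells. One is $\{s,t,st,ts\}$, of shape $1_{2,2}$, for $p=2$, and $\{s\}$ for $p=3$. The other has shape
\[
\begin{array}{c|c}2&1\\\hline1&2\end{array}\quad(p=2),\qquad\qquad
\begin{array}{c|c}2&2\\\hline2&3\end{array}\quad(p=3).
\]
All these cells contain some $w_K$, except the one with six elements.
\end{theorem}

\begin{proof}
Fix a first letter. Let $\beta_k$ and $\gamma_k$ be the KL and $p$KL basis elements of the alternating word of length $k$. By \cite[Section 5]{JW}, $\gamma_k=\beta_k$ with the following exceptions. For $p=2$ we have $\gamma_4=\beta_4+\beta_2$ and $\gamma_5=\beta_5+\beta_1$. For $p=3$ and first letter $s$ we have $\gamma_3=\beta_3+\beta_1$ and $\gamma_5=\beta_5+\beta_3$.

Right multiplication by $b_r$ rescales $\gamma_k$ if $r$ is the last letter. Otherwise it acts as follows.
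\[
\begin{array}{l|ccccc}
&\gamma_1&\gamma_2&\gamma_3&\gamma_4&\gamma_5\\\hline
p=2&\gamma_2&\gamma_3+\gamma_1&\gamma_4&\gamma_5+2\gamma_3&\gamma_6+\gamma_4\\
p=3,\text{ first letter }s&\gamma_2&\gamma_3&\gamma_4+2\gamma_2&\gamma_5&\gamma_6+2\gamma_4+\gamma_2\\
\text{all other cases}&\gamma_2&\gamma_3+\gamma_1&\gamma_4+\gamma_2&\gamma_5+\gamma_3&\gamma_6+\gamma_4
\end{array}
\]
Since the $b_r$ generate $\rH$, this table and its mirror image generate $\leq_J$, and they give the stated cells. The only $w_K$ in $J_1$ are $s$ and $t$.
\end{proof}

It is known that a $2$-cell in type $C_3$ need not lie in a single KL cell; see \cite{J1,EJ}. We check that this happens for the cell containing $Q$, and that it persists in every group with a parabolic subgroup of type $C_3$.

\begin{theorem}[The piece $Q$ in types $C_n$ and $F_4$]\label{thm:Q}
Let $p=2$, and let $W$ be of type $F_4$ or of type $C_n$ with $n\geq3$. Then the two-sided $p$-cell containing $Q$ is not contained in $\Jtop$.
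\end{theorem}

\begin{proof}
First let $W$ be of type $C_3$, so that $S_t=\{t\}$ and $Q=\{x\}$ with $x=w_0tst$. Put $x'=w_{S_s}$. Then $x\neq x'$ and $R(x)=R(x')=S_s$. Any $y\sim_Rx'$ lies in $W_{S_s}$ by Lemma \ref{lem:functor}, and has $L(y)=S_s$. So $\{x'\}$ is a right $p$-cell.

Suppose that $\{x\}$ were a right $p$-cell as well. By (F1) and Lemma \ref{lem:formal}(b), both cell modules at $v=1$ would afford the linear character with $b_r\mapsto2$ for $r\in S_s$ and $b_t\mapsto0$. But the regular representation is filtered by the right cell modules, and it contains this character only once. Hence $x\sim_Ry$ for some $y\neq x$, and $y\notin\Jtop$ by Theorem \ref{thm:main}(b).

In general, let $W_K$ be the parabolic subgroup of type $C_3$. We have just shown that $w_Ktst\sim_Rw_Kz$ in $W_K$ for some $z\in W_K\setminus J_1$. Lemma \ref{lem:formal}(d) with $d=w_0w_K$ gives $w_0tst\sim_Rw_0z$, where $w_0tst\in Q$ and $w_0z\notin\Jtop$.
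\end{proof}

\end{document}
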